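\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
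\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{The structure of perfect points of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finitely generated extension of a perfect field of characteristic $p>0$ and let $A$ be any $K$-abelian variety. We construct an automorphism $\pi$ of the perfection of $A$ and an integer $d\geq 1$ such that $A(K^{1/p^{n+d}})=\pi^{-1}A(K^{1/p^n})$ for all large $n$. In particular, modulo constant points, $A(K^{\perf})$ is always finitely generated over $\Z[\pi,\pi^{-1}]$. We deduce an Iwasawa-type formula for $[A(K^{1/p^n}):A(K)]$ and the order of magnitude of the smallest positive canonical height on $A(K^{1/p^n})$. This turns Ambrosi's criterion for the finite generation of $A(K^{\perf})$ into a structure theorem, valid over every perfect field of constants.
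\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$. By a \emph{function field} we mean a field $K$ which is finitely generated over a perfect field $k$ of characteristic $p$, and we always take $k$ algebraically closed in $K$. Inside an algebraic closure $\overline K$, set $K_n:=K^{1/p^n}$ and $K^{\perf}:=\bigcup_nK_n$. For a $K$-abelian variety $A$, we describe the group $A(K^{\perf})$ together with its filtration by the subgroups $A(K_n)$. The description uses an automorphism of the perfection of $A$, which stands in for the Frobenius endomorphism when $A$ is not defined over a finite field.

\subsection{Motivation}
Write $C\subseteq A(K)$ for the group of \emph{constant points}, that is, the image of the $k$-points of the trace $\Tr_{K/k}(A)$. The Lang--N\'eron theorem says that $A(K)/C$ is finitely generated. This can fail over $K^{\perf}$. The problem has been studied in \cite{Ghi,RosI,RosII,Yuan,Helm,AD,Amb}, in large part because Ghioca and Moosa \cite{GM} reduced the Mordell--Lang problem for groups of finite rank to the case of perfect points.

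In \cite[Question 1.1.1]{Amb}, Ambrosi asks both for a criterion of finite generation and for the structure of $A(K^{\perf})$. For $k$ finite or $k=\Fbar$ he gives such a criterion, and he decides when there are non-torsion infinitely $p$-divisible points. We take up the second half of his question, in the following form.

\begin{question}
How is $A(K_n)$ obtained from the earlier terms of the tower? What replaces the Lang--N\'eron theorem over $K^{\perf}$?
\end{question}

\subsection{Pseudo-Frobenius}
If $A$ is defined over $\F_{p^d}\subseteq K$, its Frobenius endomorphism $\pi$ satisfies $A(K_{n+d})=\pi^{-1}A(K_n)$. A general $A$ has no Frobenius endomorphism, but one can prescribe the valuations of a substitute.

Set $D:=\End(A)\otimes\Q$ and let $Z$ be its centre, a product of number fields. Each place $v\mid p$ of $Z$, normalised by $v(p)=1$, gives an idempotent $e_v\in Z\otimes\Q_p$ and an isogeny factor $G_v:=e_vA[p^\infty]$. Let $s_v$ be the \emph{smallest slope} of $G_v$, where $\Q_p/\Z_p$ has slope $0$ and $\mu_{p^\infty}$ has slope $1$.

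Let $F^n:A\to A^{(p^n)}$ be the relative Frobenius. Write $\End(A^{\perf})\subseteq D$ for the ring of those $f$ such that $F^n\circ f$ is a homomorphism for some $n$. This ring acts on $A(K^{\perf})$ (Section \ref{perfection}).

\begin{definition}
A \emph{pseudo-Frobenius of period $d\geq1$} is an element $\pi\in Z$ which is a unit of $\End(A^{\perf})$ and satisfies $v(\pi)=ds_v$ for every $v\mid p$.
\end{definition}

\subsection{Main results}
\subsubsection{Main result}
\begin{theorem}\label{main}
Every abelian variety $A$ over a function field $K$ has a pseudo-Frobenius $\pi$, of some period $d$, such that
$$A(K_{n+d})=\pi^{-1}A(K_n)\qquad\text{for all } n\gg0.$$
The same $\pi$ has this property over every function field containing $K$.
\end{theorem}

The equality is exact: it holds without passing to finite index subgroups, and without dividing by torsion or constant points. To state its consequences, set
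$$W:=(A(K)/C)\otimes\Q,\qquad r_v:=\dim_{\Q_p}e_v(W\otimes\Q_p).$$

\begin{corollary}\label{structure}
In the situation of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item $A(K^{\perf})/C$ is a finitely generated $\Z[\pi,\pi^{-1}]$-module, and its torsion subgroup is finite.
\item $A(K^{\perf})/A(K)$ is the direct sum of a finite group and $(\Q_p/\Z_p)^\delta$, where $\delta=\sum_{s_v>0}r_v$. Thus $A(K^{\perf})/C$ is a finitely generated group if and only if $\delta=0$.
\item One has $[A(K_n):A(K)]=p^{\lambda n+\nu(n)}$, where $\lambda=\sum_vs_vr_v$ and, for $n\gg0$, $\nu(n)$ depends only on $n$ modulo $d$.
\item The infinitely $p$-divisible elements of $A(K^{\perf})/C$ span the subspace of $W$ coming from the simple factors of $A$ of $p$-rank zero.
\end{enumerate}
\end{corollary}

For $A$ simple, set
$$\sigma:=\sum_{v\mid p}\frac{[Z_v:\Q_p]}{[Z:\Q]}\,s_v,$$
so that $\lambda=\sigma\dim W$. Let $\hat h$ be the N\'eron--Tate height on $A(\overline K)$ attached to a symmetric ample line bundle and to a polarised normal projective model of $K/k$.

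\begin{corollary}\label{heights}
Assume that $A$ is simple and $W\neq0$. There are constants $c,c'>0$ such that, for every $n$,
$$c\,p^{-2\sigma n}\leq\min\{\hat h(y): y\in A(K_n),\ \hat h(y)>0\}\leq c'p^{-2\sigma n}.$$
Moreover $\sigma\leq1/2$, and $\sigma<1/2$ unless $A_{\overline K}$ is isogenous to an abelian variety defined over a finite field.
\end{corollary}

A perfect point of degree $p^n$ lies in $A(K_n)$. So perfect points of positive height satisfy the Lehmer-type inequality $\hat h(y)\geq c\,[K(y):K]^{-2\sigma}$. When $K/k$ has transcendence degree one, $[K_n:K]=p^n$ and this exponent is optimal.

\begin{example}
If $\End(A)=\Z$ and $s$ is the smallest slope of $A$, Theorem \ref{main} reads $p^{ds}A(K_{n+d})=A(K_n)$.

Suppose instead that $A$ is a surface and that $\End(A)$ is the ring of integers of a real quadratic field in which $p=\mathfrak p\mathfrak p'$ splits, with $G_{\mathfrak p}$ supersingular and $G_{\mathfrak p'}$ ordinary. Then $\pi$ generates $\mathfrak p^{d/2}$, $\delta=\frac12\dim W$ and $\sigma=1/4$.
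\end{example}

\subsubsection{Comparison with previous results}
Suppose that $A$ is simple and $W\neq0$, so that every $r_v$ is positive. Then $\delta>0$ exactly when some non-zero idempotent of $\End(A)\otimes\Q_p$ kills the \'etale quotient of $A[p^\infty]$. For $k$ finite, the last sentence of Corollary \ref{structure}(2) and Corollary \ref{structure}(4) therefore give back the main theorem of Ambrosi \cite[Theorem 1.3.1.2]{Amb}; see \cite[Theorem 3.4.1]{Amb} for $k=\Fbar$.

Earlier finite generation results are due to Ghioca \cite{Ghi} for non-isotrivial elliptic curves, to R\"ossler \cite{RosI,RosII} for several classes of ordinary abelian varieties, and to Yuan \cite{Yuan} over $\F_q(t)$. The finiteness of the torsion in Corollary \ref{structure}(1) was proved for $k=\Fbar$ and trace zero by Ambrosi and D'Addezio \cite{AD}, answering a question of Esnault. We deduce the general case from theirs. The \'etale self-isogenies of $p$-power degree in Helm's example \cite{Helm} and in \cite[Theorem 1.2]{RosII} are, after dualising, precursors of $\pi$.

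\begin{remark}
The proof uses a compactness argument and gives no explicit threshold for $n$ in Theorem \ref{main}. For imperfect fields of constants, see Remark \ref{imperfect}.
\end{remark}

\subsection{Strategy}
We must show that, for each $j$, the sequence of groups $\pi^mA(K_{j+dm})$ is eventually constant.

\subsubsection{Boundedness}
We first show that this sequence takes finitely many values. For a curve over $\Fbar$ we follow the method of \cite{Amb}: attach an overconvergent $F$-isocrystal to a point and apply the minimal slope theorem of Tsuzuki \cite{Tsu} and D'Addezio \cite{DA}. We use it for every step of the slope filtration, and not only for the \'etale one.

The general case follows by specialisation. Since $\End(A)$ may grow under specialisation, we need points which are independent over $\End(A)$ to stay independent over the larger ring. This comes from $\ell$-adic Kummer theory, in the style of Ribet \cite{Rib}.

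\subsubsection{Stabilisation}
The sequence need not be monotone, so boundedness is not enough. We express membership of a point in its $m$-th term by flat descent. The completely slope divisible groups of Zink and Oort \cite{Zink,OZ} then move the condition into a fixed finite group scheme defined over a finite field. There it asks whether the $m$-th Frobenius conjugate of one linear subspace lies in another, and the answer is eventually periodic in $m$.

\subsection{Organisation of the paper}
Section \ref{sectionpseudo} constructs $\pi$ and proves the stabilisation property. Section \ref{sectionproof} deduces the main results from a boundedness statement, Proposition \ref{bounded}, whose proof occupies Section \ref{sectionbounded}.

\section{Slopes and pseudo-Frobenius}\label{sectionpseudo}
In this section $K$ is any field of characteristic $p$ and $A$ is a $K$-abelian variety. We keep the notation $D,Z,e_v,G_v,s_v$ and set $D_p:=D\otimes\Q_p$. For a field $L\supseteq K$ we write $L_n:=L^{1/p^n}$.

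\subsection{Endomorphisms of the perfection}\label{perfection}
The map $F^n$ is bijective on $\overline K$-points, and for $y\in A(\overline K)$ one has
\begin{equation}\label{frob}
y\in A(K_n)\iff F^ny\in A^{(p^n)}(K).
\end{equation}
Since $p^n$ factors through $F^n$, it follows that $p^nA(K_n)\subseteq A(K)$.

Let $f=g/m\in D$, with $g\in\End(A)$ and $m\geq1$. Then $f\in\End(A^{\perf})$ if and only if $g$ kills $A[m](\overline K)$. Equivalently, $f$ preserves $T_\ell(A):=\varprojlim_jA[\ell^j](\overline K)$ for every prime $\ell$, including $\ell=p$. Such an $f$ acts on $A(\overline K)$ as $(F^n)^{-1}\circ(F^nf)$, that is, by
\begin{equation}\label{action}
f(mz)=g(z).
\end{equation}
This action commutes with isogenies and, by (\ref{frob}), it preserves $A(K^{\perf})$.

\subsection{Slopes}
A $p$-divisible group $G$ over a field has a functorial slope filtration \cite[Corollary 13]{Zink}. For $t\in[0,1]$ we write $G_{\leq t}$ for the quotient which carries the slopes $\leq t$. Set
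$$\epsilon_t:=\sum_{s_v\leq t}e_v\in Z\otimes\Q_p.$$
Each algebra $e_vD_p$ is simple, so it acts faithfully on $(G_v)_{\leq t}$ whenever this group is non-zero. Hence, for $f\in D_p$,
\begin{equation}\label{kernel}
\epsilon_tf=0\iff f\text{ acts as zero on }A[p^\infty]_{\leq t}.
\end{equation}

\begin{lemma}\label{invariance}
The formation of $\epsilon_t$ commutes with isogenies, products and extensions of the ground field.
\end{lemma}
\begin{proof}
For isogenies and products, decompose into isotypic factors and note that $A$ and $A^r$ have the same $Z$ and the same $s_v$.

Endomorphisms do not change under extensions of a separably closed field, so it remains to compare $\epsilon_t$ with the idempotent $\overline\epsilon_t$ of $A_{K^{\sep}}$. By (\ref{kernel}), $1-\overline\epsilon_t$ is the unit element of a Galois-stable ideal whose intersection with $D_p$ is $(1-\epsilon_t)D_p$. So it is Galois invariant, lies in $D_p$, and equals $1-\epsilon_t$.
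\end{proof}

\begin{fact}[{\cite[Definition 1.2, Theorem 2.1, Corollary 1.10]{OZ}}]\label{oz}
\leavevmode
\begin{enumerate}
\item Let $G$ be a $p$-divisible group with constant Newton polygon, with slopes $t_1>\dots>t_a$, over a normal integral noetherian $\F_p$-scheme. There are an isogeny $G\to Y$ and $p$-divisible subgroups $0=Y_0\subset\dots\subset Y_a=Y$ such that, for $d$ sufficiently divisible, $p^{-dt_i}F^d$ is an isogeny on $Y_i$ and an isomorphism on $Y_i/Y_{i-1}$.
\item Let $q$ be a power of $p$ and let $G$ be a finite group scheme over $\overline K$ with an isomorphism $G\simeq G^{(q)}$. Then $G$ has a model over $\F_q$ for which this isomorphism is the canonical one.
\end{enumerate}
\end{fact}

\subsection{Construction}
Given $\Psi:B\to B^{(q)}$, we write $\Psi_m:=\Psi^{(q^{m-1})}\circ\dots\circ\Psi:B\to B^{(q^m)}$.

\begin{lemma}\label{model}
There are a pseudo-Frobenius $\pi$ of $A$ of some period $d$, an isogeny $u:B\to A$ of $p$-power degree, and an exact sequence of $p$-divisible groups
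$$0\to Y'\to B[p^\infty]\xrightarrow{\rho}H\to0$$
such that, with $q=p^d$:
\begin{enumerate}
\item the quasi-isogeny $\Psi:=F^d\circ\pi^{-1}:B\to B^{(q)}$ is an isogeny;
\item $\Psi$ induces an isomorphism $\overline\Psi:H\to H^{(q)}$;
\item for every $m$, the map $\Psi_m$ kills $Y'[p^m]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Fact \ref{oz}(1) to each $G_v$ to get a group $Y_v$. Let $H_v$ be its last graded piece, of slope $s_v$, and let $Y'_v:=\Ker(Y_v\to H_v)$. Any isogeny $\prod_vY_v\to A[p^\infty]$ is induced by an isogeny $u:B\to A$ of $p$-power degree. Choose one compatible with the $e_v$, and set $H:=\prod_vH_v$ and $Y':=\prod_vY'_v$. For $d$ sufficiently divisible, $p^{-ds_v}F^d$ is an isogeny on $Y_v$, an isomorphism on $H_v$, and divisible by $p$ on $Y'_v$.

By finiteness of the class group, after enlarging $d$ there is $\pi\in\mathcal O_Z$ which is a unit away from $p$ and has $v(\pi)=ds_v$ for all $v\mid p$. We may replace $(\pi,d)$ by $(\pi^j,jd)$. The units of an order have finite index in the units of the maximal order. So we can assume that $p^{-ds_v}\pi$ is an automorphism of $Y_v$ for each $v$, and that $\pi$ is a unit of $\End(A)\otimes\Z_\ell$ for all $\ell\neq p$; the latter is automatic for almost all $\ell$.

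Only the $v$ with $s_v=0$ contribute to $T_p(A)\otimes\Q$, so $\pi$ acts on this space through a compact group. Passing to a further power, we get $\pi T_p(A)=T_p(A)$. By Section \ref{perfection}, $\pi$ is now a pseudo-Frobenius.

The map $\Psi$ is integral away from $p$. On $Y_v$ it is $p^{-ds_v}F^d$ composed with an automorphism, which preserves the slope filtration. This gives (1), (2) and (3).
\end{proof}

\subsection{Stabilisation}
\begin{lemma}\label{semilinear}
Let $V_0$ be a finite-dimensional $\F_q$-vector space and $\Omega\supseteq\F_q$ an algebraically closed field. Let $\phi$ act on $V_0\otimes\Omega$ by $z\otimes a\mapsto z\otimes a^q$. Let $I,I'$ be subspaces of $V_0\otimes\Omega$, and let $\widetilde I$ be the smallest subspace defined over $\Fbar$ which contains $I$. Then, for $i\gg0$,
$$\phi^i(I)\subseteq I'\iff\phi^i(\widetilde I)\subseteq I'.$$
\end{lemma}
\begin{proof}
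We may assume that $I'$ is the kernel of one linear form $\sum_lw_l\mu_l$, where the forms $\mu_l$ are defined over $\Fbar$ and the $w_l\in\Omega$ are linearly independent over $\Fbar$. Let $E\subseteq\Omega$ be finitely generated over $\Fbar$ and contain the $w_l$ and the coordinates of a basis of $I$.

The $w_l$ are linearly independent over $E^{q^i}$ for $i\gg0$. Otherwise, take a minimal subfamily which is dependent over every $E^{q^i}$. For large $i$ its relation is unique up to a scalar. Once normalised, this relation has coefficients in $\bigcap_iE^{q^i}=\Fbar$, a contradiction.

Now $\phi^i(I)$ has a basis with coordinates in $E^{q^i}$. So for $i\gg0$ the inclusion $\phi^i(I)\subseteq I'$ forces $\phi^i(I)\subseteq I'':=\bigcap_l\Ker\mu_l$. As $\phi^{-i}(I'')$ is defined over $\Fbar$, it then contains $\widetilde I$, and $\phi^i(\widetilde I)\subseteq I''\subseteq I'$. The converse is clear.
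\end{proof}

\begin{proposition}\label{stabilisation}
In Lemma \ref{model}, after replacing $(\pi,d)$ by $(\pi^{d'},dd')$ for a suitable $d'\geq1$, the following hold for every field $L\supseteq K$.
\begin{enumerate}
\item $\pi^{-m}u(B(L))\subseteq A(L_{dm})$ for all $m\geq0$.
\item For every $y\in A(L^{\perf})$, the set of $m\geq0$ with $\pi^{-m}y\in A(L_{dm})$ is finite or cofinite.
\end{enumerate}
\end{proposition}
\begin{proof}
We work with the pair $(\pi,d)$ of Lemma \ref{model}. Let $y\in A(L^{\perf})$, and choose a finite extension $L'/L$ and $z\in B(L')$ with $u(z)=y$. Since $F^{dm}\pi^{-m}u=u^{(q^m)}\Psi_m$, the condition
\begin{equation}\label{condition}
\pi^{-m}y\in A(L_{dm})
\end{equation}
means, by (\ref{frob}), that $u^{(q^m)}\Psi_m(z)$ is $L$-rational. This proves (1). For (2), it suffices to find $d'$, independent of $L$ and $y$, such that for $m\gg0$ the truth of (\ref{condition}) depends only on $m$ modulo $d'$.

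Set $R:=L'\otimes_LL'$ and $\xi:=\mathrm{pr}_1^*z-\mathrm{pr}_2^*z\in B(R)$. Some $p$-power multiple of $z$ is $L$-rational, so $\xi\in B[p^\infty](R)$. Let $J:=\Ker u$ and fix $b$ with $J\subseteq B[p^b]$. By flat descent, (\ref{condition}) is equivalent to
$$\Psi_m(\xi)\in J^{(q^m)}(R).$$
If $p^b\rho(\xi)\neq0$ this never holds, because $\overline\Psi_m$ is an isomorphism. So assume $\rho(\xi)\in H[p^b](R)$. Then $p^b\xi\in Y'(R)$, and Lemma \ref{model}(3) shows that $\Psi_i(\xi)$ is killed by $p^b$ for $i\gg0$.

Again by Lemma \ref{model}(3), the restriction of $\Psi_b$ to $B[p^b]$ factors as $\vartheta\circ\rho$ with $\vartheta:H[p^b]\to B^{(q^b)}$. For $i\gg0$ we therefore have
$$\Psi_{i+b}(\xi)=\Psi_b^{(q^i)}(\Psi_i(\xi))=\vartheta^{(q^i)}\big(\overline\Psi_i(\rho(\xi))\big).$$
Let $Q:=\vartheta^{-1}(J^{(q^b)})\subseteq H[p^b]$, a $K$-subgroup scheme which depends on neither $L$ nor $y$. For $m=i+b\gg0$, condition (\ref{condition}) now says that $\rho(\xi)$ factors through $\overline\Psi_i^{-1}(Q^{(q^i)})$.

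By Fact \ref{oz}(2) we can write $H[p^b]_{\overline K}=\Spec(V_0\otimes_{\F_q}\overline K)$, with $\overline\Psi$ the canonical isomorphism. Extend scalars to $\overline L\supseteq\overline K$. If $I$ is the ideal of $Q$, then $\overline\Psi_i^{-1}(Q^{(q^i)})$ has ideal $\phi^i(I)$. Let $I'$ be the kernel of the map $V_0\otimes\overline L\to R\otimes_L\overline L$ defined by $\rho(\xi)$. The condition becomes $\phi^i(I)\subseteq I'$, which for $i\gg0$ is equivalent to $\phi^i(\widetilde I)\subseteq I'$ by Lemma \ref{semilinear}. Finally, $\widetilde I$ is defined over a finite field $\F_{q^{d'}}$ depending only on $Q$, so $\phi^{d'}(\widetilde I)=\widetilde I$.
\end{proof}

\section{On the group of perfect points}\label{sectionproof}
From now on $K/k$ is a function field. We prove the results of the introduction assuming Proposition \ref{bounded}.

\subsection{Notation and statements}\label{notation}
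We use the following properties of the trace, for which see \cite[Theorem 3.19, \S6 and Theorem 7.1]{Con}. Homomorphisms of abelian varieties do not change under purely inseparable extensions, so $A_{K_n}$ has the same trace as $A$. Hence $A(K_n)/C$ is finitely generated for every $n$.

The trace commutes with the extension $k\subseteq\overline k$, and its map to $A$ has infinitesimal kernel. Hence, if $\overline C$ is the group of constant points over $K\overline k$,
\begin{equation}\label{constants}
C=\overline C\cap A(K^{\perf}).
\end{equation}
The group $\overline C$ is divisible and stable under $\End(A)$. By (\ref{action}) and (\ref{constants}), $C$ is stable under $\End(A^{\perf})$.

Every $y\in A(K^{\perf})$ has a class $[y]\in W$. Let $\Lambda_n\subseteq W$ be the image of $A(K_n)$. It is a lattice contained in $\Lambda_0[1/p]$. Fix a $p$-adic norm on $W_p:=W\otimes\Q_p$.

\begin{proposition}\label{bounded}
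\leavevmode
\begin{enumerate}
\item The torsion subgroup of $A(K^{\perf})/C$ is finite.
\item For every $t\in[0,1]$ there is a constant $c$ such that $\|\epsilon_t[y]\|\leq c\,p^{tn}$ for all $n\geq0$ and all $y\in A(K_n)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Take $\pi$, $d$ and $u$ as in Proposition \ref{stabilisation}. Fix $0\leq j<d$ and set
$$P_m:=\pi^mA(K_{j+dm})\subseteq A(K^{\perf}).$$
We have $\pi^m=\sum_vp^{ds_vm}\eta_v^m\,\epsilon_{s_v}$, where $\eta_v:=p^{-ds_v}e_v\pi$ is a unit in the ring of integers of $Z_v$. By Proposition \ref{bounded}(2), the images of the $P_m$ in $W_p$ are bounded independently of $m$. They also lie in $\Lambda_0[1/p]$, hence in a fixed lattice of $W$. By Proposition \ref{bounded}(1), all the $P_m$ are contained in one subgroup $P^+\subseteq A(K^{\perf})$ with $P^+/C$ finitely generated.

On the other hand, $\pi C=C$ and Proposition \ref{stabilisation}(1) show that every $P_m$ contains $P^-:=C+u(B(K))$. The group $P^+/P^-$ is torsion and finitely generated, hence finite.

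Apply Proposition \ref{stabilisation}(2), with $L=K_j$, to a set of representatives of $P^+/P^-$. For large $m$, whether a representative lies in $P_m$ does not depend on $m$. So $P_{m+1}=P_m$ for $m\gg0$. This says that $\pi A(K_{n+d})=A(K_n)$ for all large $n\equiv j\pmod d$.

The argument applies to the same $\pi$ over any function field containing $K$: Proposition \ref{stabilisation} covers all extensions of $K$, and the $\epsilon_t$ are unchanged by Lemma \ref{invariance}. \qed

\begin{remark}\label{imperfect}
Let $K/k$ be a finitely generated regular extension with $k$ imperfect. Then $K^{\perf}$ is also the perfect closure of the function field $Kk^{\perf}$, so Corollary \ref{structure}(1) holds with $C$ the image of $\Tr_{K/k}(A)(k^{\perf})$. If the trace is zero, the equality in Theorem \ref{main} holds over $K$ too. Indeed, the $P_m$ lie between $u(B(K))$ and the finitely generated group $P^+$ attached to $Kk^{\perf}$, and one concludes as above.
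\end{remark}

\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{structure}]
For large $n$, Theorem \ref{main} gives $A(K^{\perf})=\bigcup_m\pi^{-m}A(K_n)$. Together with Proposition \ref{bounded}(1), this proves (1).

Let $\Lambda_\infty:=\bigcup_m\pi^{-m}\Lambda_n$ be the image of $A(K^{\perf})$ in $W$. The module $\Lambda_\infty\otimes\Z_p$ contains $(1-\epsilon_0)W_p$, and its projection to $\epsilon_0W_p$ is bounded. So $\Lambda_\infty/\Lambda_0$ is cofinitely generated of corank $\delta$. The $p$-primary group $A(K^{\perf})/A(K)$ maps onto it with finite kernel, which proves (2).

For large $n$ the group $A(K_n)/C$ contains all the torsion of $A(K^{\perf})/C$. Then
$$[A(K_{n+d}):A(K_n)]=[\Lambda_{n+d}:\pi\Lambda_{n+d}]=|\det(\pi\mid W)|=p^{d\lambda},$$
which proves (3).

For (4) we may assume $A$ simple. If its $p$-rank is zero, then $p$ is a unit of $\End(A^{\perf})$. Otherwise $\epsilon_0\neq0$, and $\epsilon_0$ is injective on the $Z$-vector space $W\subseteq W_p$. An infinitely $p$-divisible class has $\epsilon_0[y]=0$ by Proposition \ref{bounded}(2), hence $[y]=0$.
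\end{proof}

\begin{proof}[Proof of Corollary \ref{heights}]
The height induces a positive definite quadratic form on $W\otimes\R$ \cite[Theorem 9.15]{Con}. Fix an $\mathcal O_Z$-stable lattice $\Lambda\subseteq W$ and put $m=\lfloor n/d\rfloor$. By Theorem \ref{main}, $\pi^m\Lambda_n$ takes finitely many values. So there is an integer $N\geq1$ with $N\pi^{-m}\Lambda\subseteq\Lambda_n\subseteq N^{-1}\pi^{-m}\Lambda$ for all $n$.

We have $|N_{Z/\Q}(\pi)|=p^{d\sigma[Z:\Q]}$. By Dirichlet's unit theorem there are $\zeta_m\in\mathcal O_Z^\times$ such that $\alpha_m:=p^{d\sigma m}\zeta_m\pi^{-m}$ stays in a compact subset of $(Z\otimes\R)^\times$. Since $\pi^{-m}\Lambda=p^{-d\sigma m}\alpha_m\Lambda$, both inequalities follow.

Let $g=\dim A$. By \cite[Proposition 12.12]{Mil}, $\deg\pi=p^{2gd\sigma}$. So the isogeny $\Psi$ of Lemma \ref{model} has degree $p^{gd(1-2\sigma)}$, and $\sigma\leq1/2$. If equality holds, then $B\simeq B^{(q^m)}$ for all $m$. Up to automorphisms, $B$ has finitely many polarisations of each degree \cite[Theorem 18.1]{Mil}. Hence, for any polarisation, the moduli point of $B$ has a finite Frobenius orbit, and $B_{\overline K}$ is defined over $\Fbar$.
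\end{proof}

\subsection{Isogenies between Frobenius twists}
Since $k$ is an arbitrary perfect field, Theorem \ref{main} also has content for constant abelian varieties.

\begin{corollary}
Let $A$ be a simple abelian variety of dimension $g$ over a perfect field $k$. The smallest degree of an isogeny $A\to A^{(p^n)}$ equals $p^{g(1-2\sigma)n}$ times an eventually periodic function of $n$.
\end{corollary}
\begin{proof}
Take $K=k(A)$. Then $A^{(p^n)}(K)=A^{(p^n)}(k)\oplus\Hom(A,A^{(p^n)})$, so $W=D$ and $\Lambda_n=F^{-n}\Hom(A,A^{(p^n)})$. By Theorem \ref{main}, for $n\gg0$ composition with $F^{n+d}\pi^{-1}F^{-n}$ is a bijection from $\Hom(A,A^{(p^n)})$ to $\Hom(A,A^{(p^{n+d})})$. It multiplies degrees by $p^{gd(1-2\sigma)}$.
\end{proof}

\section{Boundedness}\label{sectionbounded}
It remains to prove Proposition \ref{bounded}. We fix $t\in[0,1]$.

\subsection{Preliminary reductions}\label{reductions}
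By (\ref{constants}) and Lemma \ref{invariance} we may assume $k$ algebraically closed, so that $C$ is divisible. We may also assume $K\neq k$. Both assertions are compatible with products and isogenies. For (1), this uses that the $N$-torsion of $A(K^{\perf})/C$ is a quotient of the finite group $A[N](K^{\perf})$. So we may take $A$ simple, with $\mathcal O_Z\subseteq\End(A)$.

If $A$ is constant, then $C$ contains all torsion points and $A(K^{\perf})/C$ is torsion free. It therefore suffices to prove (1) when $\Tr_{K/k}(A)=0$.

Call $x\in A(K)$ \emph{free} if the map $D\to W$, $f\mapsto f[x]$, is injective. For (2) we may assume $W\neq0$. Choose $x_1,\dots,x_r\in A(K)$ giving a basis of $W$ over the division algebra $D$, and replace $A$ by $A^r$. Then $x=(x_1,\dots,x_r)$ is free and $W=D[x]$. As $C$ is divisible, any $y\in A(K_n)$ can be changed by a constant point so that $Ny=fx$ for some $N\geq1$ and $f\in\End(A)$.

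Give $D_p$ the norm whose unit ball is $\End(A)\otimes\Z_p$. Assertion (2) is reduced to the following.

\begin{proposition}\label{freebound}
Let $k$ be algebraically closed and let $x\in A(K)$ be free. There is a constant $c$ such that $\|\epsilon_tf/N\|\leq c\,p^{tn}$ whenever $f\in\End(A)$, $N\geq1$ and $fx\in NA(K_n)$.
\end{proposition}

For a prime $\ell$, let $M_x[\ell^\infty]$ be the $\ell$-divisible group of the $1$-motive $[\Z\to A]$ defined by $x$. It is an extension of $\Q_\ell/\Z_\ell$ by $A[\ell^\infty]$. The class of $M_x[p^j]$ in $H^1_{\fl}(K,A[p^j])$ is the Kummer class $\kappa_j(x)$, represented by the torsor $[p^j]^{-1}(x)$ \cite[\S2.2]{Amb}. The same holds with $\ell$ in place of $p$.

\subsection{\texorpdfstring{$F$}{F}-isocrystals}\label{isocrystals}
In this subsection and the next, $K$ is the function field of a curve over $\Fbar$ and $x\in A(K)$ is free. Write $K=\Fbar K_0$, where $K_0$ is a global field over which $A$, $x$ and all endomorphisms of $A$ are defined. Choose a smooth affine curve $X$ with function field $K_0$ over which $A$ extends to an abelian scheme with constant Newton polygon. Then $x$ and $M_x[p^\infty]$ extend to $X$, and we keep the same notation for all these extensions.

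By Fact \ref{oz}(1), there is an epimorphism of $p$-divisible groups $\rho_t:A[p^\infty]\to H_t$ over $X$ whose generic fibre is the projection to $A[p^\infty]_{\leq t}$ followed by an isogeny.

The contravariant Dieudonn\'e functor $\mathbb D$ of \cite{BBM} gives an exact sequence of $F$-isocrystals on $X$
$$0\to\mathbf 1\to\mathcal E_x\to\mathcal E\to0,$$
where $\mathcal E_x=\mathbb D(M_x[p^\infty])$, $\mathcal E=\mathbb D(A[p^\infty])$ and $\mathbf 1$ is the unit object. The Frobenius eigenvalues of $\mathcal E$ at a closed point have weight one, so $\mathbf 1$ is not a subquotient of $\mathcal E$.

\begin{fact}\label{crystals}
\leavevmode
\begin{enumerate}
\item The functor $\mathbb D$ is fully faithful up to isogeny on $X$ \cite{dJ95}. Homomorphisms between the generic fibres of $p$-divisible groups over $X$ extend to $X$, and $\End_{K_0}(A[p^\infty])=\End(A)\otimes\Z_p$ \cite[Corollary 1.2, Theorem 2.6]{dJ98}.
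\item Overconvergent $F$-isocrystals on $X$ form a full subcategory of the category of $F$-isocrystals \cite{Ked}. It contains $\mathcal E$ as a semisimple object \cite[Theorem 1.2]{Pal}, and it contains $\mathcal E_x$ \cite[Propositions 3.3.3.1 and 4.1.2]{Amb}.
\item Let $\mathcal M$ be an overconvergent $F$-isocrystal with constant slopes and $\mathcal N\subseteq\mathcal M$ a non-zero sub-$F$-isocrystal. Let $\overline{\mathcal N}$ be the smallest overconvergent subobject of $\mathcal M$ containing $\mathcal N$. Then the slope filtrations of $\mathcal N$ and $\overline{\mathcal N}$ have the same first step, the one of smallest slope (\cite[Theorem 4.1.3]{DA}, after \cite{Tsu}).
\end{enumerate}
\end{fact}

The next proof is the argument of \cite[\S3.3.4]{Amb}, applied to an arbitrary subobject.

\begin{lemma}\label{socle}
Every non-zero sub-$F$-isocrystal $\mathcal N\subseteq\mathcal E_x$ contains $\mathbf 1$.
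\end{lemma}
\begin{proof}
The slopes of $\mathcal E_x$ are non-negative and $\mathbf 1$ has slope zero. So by Fact \ref{crystals}(3) it suffices to show that $\overline{\mathcal N}$ contains $\mathbf 1$.

If it does not, then $\overline{\mathcal N}\to\mathcal E$ is injective, and it has a retraction by Fact \ref{crystals}(2). We get a map $\mathcal E\to\mathcal E_x$ whose composite with $\mathcal E_x\to\mathcal E$ is non-zero. By Fact \ref{crystals}(1), some non-zero $g\in\End(A)\otimes\Z_p$ extends to a homomorphism $M_x[p^\infty]\to A[p^\infty]$ over $K_0$. Then $g_*\kappa_j(x)=0$ over $K_0$ for all $j$. Hence $gx=0$ in $\varprojlim_jA(K_0)/p^j=A(K_0)\otimes\Z_p$, which contradicts the freeness of $x$.
\end{proof}

For $g\in\End(A)\otimes\Z_p$ set
$$\theta_j(g):=(\rho_tg)_*\kappa_j(x)\in H^1_{\fl}(K,H_t[p^j]).$$
This class is additive in $g$ and depends only on $g$ modulo $p^j$. The map $p^a:H_t[p^{j+a}]\to H_t[p^j]$ sends $\theta_{j+a}(g)$ to $\theta_j(g)$.

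\begin{lemma}\label{injective}
If $\theta_j(g)=0$ for all $j$, then $\epsilon_tg=0$.
\end{lemma}
\begin{proof}
For each $j$, the extensions of $\rho_tg$ to a $K$-homomorphism $M_x[p^j]\to H_t[p^j]$ form a non-empty finite set. A compatible system of them gives an extension $h:M_x[p^\infty]\to H_t$ over $K$.

We first descend a multiple of $\rho_tg$ together with its extension. Let $\varphi$ be the Frobenius generator of $\Gal(K/K_0)$. Then $\varphi h-h$ lies in the finite free $\Z_p$-module $T:=\Hom_K(\Q_p/\Z_p,H_t)$. A non-zero $\varphi$-invariant element of $T$ would extend to $X$ and make $\mathbf 1$ a quotient of $\mathbb D(H_t)\subseteq\mathcal E$. So $\varphi-1$ is injective on $T$, and $p^a(\varphi h-h)=\varphi\tau-\tau$ for some $a\geq0$ and $\tau\in T$. The map $h':=p^ah-\tau$ is defined over $K_0$, hence over $X$, and it extends $p^a\rho_tg$.

The image of $\mathbb D(h')$ in $\mathcal E_x$ is a quotient of $\mathbb D(H_t)\subseteq\mathcal E$, so it does not contain $\mathbf 1$. By Lemma \ref{socle} it is zero. Thus $\rho_tg=0$, and we conclude by (\ref{kernel}).
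\end{proof}

\subsection{The case of a curve over \texorpdfstring{$\Fbar$}{the algebraic closure of Fp}}\label{curvecase}
We prove Proposition \ref{freebound} in the setting of Section \ref{isocrystals}. Choose integers $c_0,c_1,c_2\geq0$ such that:
\begin{itemize}
\item $p^{c_0}\epsilon_t\in\End(A)\otimes\Z_p$;
\item for all $n$, the kernel of $F^n$ on $H_{t,K}$ is killed by $p^{b_n}$, where $b_n:=\lceil tn\rceil+c_1$;
\item $p^{c_2}$ kills the quotient of $H_t(K)$ by its maximal divisible subgroup.
\end{itemize}
The integer $c_1$ exists by the Dieudonn\'e--Manin classification over $\overline K$, since the slopes of $H_t$ are at most $t$. The integer $c_2$ exists because $H_t(K)$ embeds in a finite power of $\Q_p/\Z_p$.

The sets
$$S_j:=\{g\in\epsilon_tD_p:\ \|g\|=1,\ \theta_j(p^{c_2}g)=0\}$$
are compact and decreasing. By Lemma \ref{injective} their intersection is empty, so $S_{j_0}=\emptyset$ for some $j_0$.

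Suppose now that $fx\in NA(K_n)$ and $\epsilon_tf\neq0$. Let $p^w$ be the $p$-part of $N$, and write $p^{c_0}\epsilon_tf=p^ag$ with $a\geq0$ and $\|g\|=1$. Set $j:=w-b_n-a$. We claim that $j<j_0$. This gives the required bound
$$\|\epsilon_tf/N\|=p^{w+c_0-a}\leq p^{b_n+c_0+j_0}.$$

To prove the claim we may assume $j\geq0$. Let $P$ be a torsor representing $\theta_w(f)$. It receives a map from $[p^w]^{-1}(fx)$, so it has a $K_n$-point. The map $F^n$ identifies the quotient of $P$ by $\Ker(F^n\mid H_t[p^w])$ with a closed subscheme of $P^{(p^n)}$, and it sends $K_n$-points to $K$-points. So this quotient has a $K$-point, and so does $P/H_t[p^{b_n}]$. In other words, $\theta_{j+a}(f)=0$. Since $\rho_t\circ p^{c_0}\epsilon_t=p^{c_0}\rho_t$, we get $\theta_{j+a}(p^ag)=0$.

This last class is the image of $\theta_j(g)$ under the inclusion $H_t[p^j]\subseteq H_t[p^{j+a}]$. The kernel of the induced map on $H^1_{\fl}$ embeds in $H_t(K)/p^j$, so it is killed by $p^{c_2}$. Hence $g\in S_j$ and $j<j_0$. \qed

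\subsection{Specialisation}
Let $k$ again be any algebraically closed field, with $K\neq k$, and let $x\in A(K)$. Fix a prime $\ell\neq p$ and write $\Gamma_K$ for the absolute Galois group of $K$. Let $V$ and $V_x$ be the rational $\ell$-adic Tate modules of $A$ and $M_x$.

\begin{lemma}\label{ladic}
One has $\dim\Hom_{\Gamma_K}(V_x,V)\geq\dim V^{\Gamma_K}$, with equality if and only if $x$ is free.
\end{lemma}
\begin{proof}
As $C$ is divisible and $A(K)/C$ is finitely generated, the Kummer map induces an injection $\kappa:W\otimes\Q_\ell\to H^1(K,V)$. There is an exact sequence
$$0\to V^{\Gamma_K}\to\Hom_{\Gamma_K}(V_x,V)\to\End_{\Gamma_K}(V)\xrightarrow{\partial}H^1(K,V),$$
with $\partial(f)=f_*\kappa([x])$. This gives the inequality, and shows that $x$ is free if $\partial$ is injective.

Conversely, let $x$ be free and put $I:=\Ker\partial$. Descend $K/k$ to a regular extension $K_0/k_0$ of finitely generated fields such that $A$, $x$ and $\End(A)$ are defined over $K_0$. The image of $\Gamma_K$ in $\Gamma_{K_0}$ is the normal subgroup fixing $k_0^{\sep}K_0$. By the theorem of Zarhin and Mori (see \cite[Chapter XII]{MB} and \cite{Zar}), $V$ is a semisimple representation of $\Gamma_{K_0}$ with commutant $D\otimes\Q_\ell$.

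By Clifford's theorem, $V$ is also semisimple under $\Gamma_K$. So the left ideal $I$ of $\End_{\Gamma_K}(V)$ is generated by an idempotent. It therefore consists of all $\Gamma_K$-endomorphisms which vanish on $V_1:=\bigcap_{f\in I}\Ker f$.

Since $V_x$ is a representation of $\Gamma_{K_0}$, conjugation by this group preserves $I$, and so $V_1$ is $\Gamma_{K_0}$-stable. Hence $V_1$ is the kernel of an idempotent $e\in D\otimes\Q_\ell$. Then $e\in I$, so $e[x]=0$, and $e=0$ by freeness. Thus $V_1=V$ and $I=0$.
\end{proof}

\begin{lemma}\label{specialisation}
Assume $\mathcal O_Z\subseteq\End(A)$, and let $U$ be either $V$ or $\Hom(V_x,V)$. There are a valuation ring $\mathcal O$ of $K$, whose residue field $K'$ is the function field of a curve over $\Fbar$, and an extension of $A$ with its endomorphisms to an abelian scheme over $\mathcal O$, such that the reductions $A'$ and $x'$ satisfy:
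\begin{enumerate}
\item for every $v$, the groups $e_vA'[p^\infty]$ and $G_v$ have the same Newton polygon;
\item $\dim(U')^{\Gamma_{K'}}\leq\dim U^{\Gamma_K}$, where $U'$ is the corresponding representation for $(A',x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finitely generated subring $R\subseteq k$ and a smooth affine $R$-scheme $\mathcal X$ such that $\mathcal X_k$ is integral with function field $K$, and such that $A$, $x$ and $\End(A)$ extend over $\mathcal X$. After shrinking $\mathcal X$, each $G_v$ has constant Newton polygon on it \cite[Theorem 2.3.1]{Katz}. The natural lattice in $U$ extends to a lisse $\Z_\ell$-sheaf $\mathcal T$ on $\mathcal X$, of rank $r$ say.

Let $\Pi\subseteq\GL_r(\Z_\ell)$ be the image of $\Gamma_K$. Choose $\gamma_1,\dots,\gamma_a\in\Pi$ whose common fixed space is $U^{\Gamma_K}$. Stack the matrices $\gamma_i-1$, take a non-zero minor of maximal size, and choose $m$ such that it is non-zero modulo $\ell^m$. Let $\Pi_m$ be the reduction of $\Pi$ modulo $\ell^m$. Any subgroup of $\GL_r(\Z_\ell)$ with reduction $\Pi_m$ then has a fixed space of dimension at most $\dim U^{\Gamma_K}$.

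Over $\mathcal X_k$, the sheaf $\mathcal T/\ell^m$ is associated with a connected \'etale $\Pi_m$-torsor. After enlarging $R$, this torsor descends to a torsor $\mathcal Y\to\mathcal X$ defining $\mathcal T/\ell^m$, and all fibres of $\mathcal Y\to\Spec R$ are geometrically irreducible \cite[9.7.7]{EGA}. Choose a homomorphism $R\to\Fbar$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, there is an integral curve $X'\subseteq\mathcal X_{\Fbar}$ whose preimage in $\mathcal Y_{\Fbar}$ is irreducible. Its function field $K'$ satisfies (1) and (2).

It remains to construct $\mathcal O$. Extend $R\to\Fbar$ to a valuation ring $O$ of $k$ with residue field $\Fbar$. The local ring of $\mathcal X_O$ at the generic point of its closed fibre is a localisation of an \'etale algebra over a Gauss valuation ring. So it is a valuation ring of $K$, with residue field the function field of $\mathcal X_{\Fbar}$. The local ring of $\mathcal X_{\Fbar}$ at the generic point of $X'$ is regular, so it is dominated by a valuation ring of that function field with residue field $K'$. We take for $\mathcal O$ the composite of these two valuations.
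\end{proof}

The ring $\mathcal O^{1/p^n}$ is a valuation ring of $K_n$ with residue field $K'_n$. So there are compatible $\End(A)$-linear reduction maps
\begin{equation}\label{reduction}
A(K_n)\to A'(K'_n).
\end{equation}
They are injective on torsion. Indeed, extend the valuation to $\overline K$. For every $N$ the reduction $A[N](\overline K)\to A'[N](\overline{K'})$ is surjective by finite flatness, and the two groups have the same order since $A$ and $A'$ have the same $p$-rank.

\subsection{End of the proof}
\begin{proof}[Proof of Proposition \ref{bounded}(1)]
By Section \ref{reductions} we may assume $\Tr_{K/k}(A)=0$. Then $V^{\Gamma_K}=0$ by the Lang--N\'eron theorem. Lemma \ref{specialisation}, with $x=0$ and $U=V$, gives a reduction with $(V')^{\Gamma_{K'}}=0$, so $\Tr_{K'/\Fbar}(A')=0$. By \cite[Theorem 1.2.2]{AD}, this implies that $A'(K'^{\perf})$ has finite torsion. As (\ref{reduction}) is injective on torsion, the same holds for $A(K^{\perf})$.
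\end{proof}

\begin{proof}[Proof of Proposition \ref{freebound}]
The statement is invariant under isogeny, so we may assume $\mathcal O_Z\subseteq\End(A)$. Apply Lemma \ref{specialisation} with $U=\Hom(V_x,V)$. By Lemma \ref{ladic} and the injectivity of reduction on torsion,
$$\dim\Hom_{\Gamma_{K'}}(V'_{x'},V')\leq\dim\Hom_{\Gamma_K}(V_x,V)=\dim V^{\Gamma_K}\leq\dim(V')^{\Gamma_{K'}}.$$
By Lemma \ref{ladic} again, $x'$ is free.

Let $\epsilon'_t\in\End(A')\otimes\Q_p$ be the idempotent attached to $A'$. If $fx\in NA(K_n)$, then $fx'\in NA'(K'_n)$ by (\ref{reduction}). So Section \ref{curvecase} gives $\|\epsilon'_tf/N\|\leq c\,p^{tn}$.

By Lemma \ref{specialisation}(1), the kernel of the action of $D_p$ on $A'[p^\infty]_{\leq t}$ is $(1-\epsilon_t)D_p$. By (\ref{kernel}), the linear maps $f\mapsto\epsilon_tf$ and $f\mapsto\epsilon'_tf$ thus have the same kernel on the finite-dimensional space $D_p$. Hence $\|\epsilon_tf\|\leq c'\|\epsilon'_tf\|$ for some constant $c'$ and all $f\in D_p$. This proves Proposition \ref{freebound}, and with it Proposition \ref{bounded}(2) and Theorem \ref{main}.
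\end{proof}

\end{document}
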